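\documentclass[leqno]{amsart}
\usepackage{amssymb,enumerate,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
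\newcommand{\sm}{\mathsf{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\op}{\mathit{op}}
\newcommand{\vox}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Fusion of defects over conformal nets of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartels, Douglas, and Henriques proved that the fusion of two defects over a conformal net of finite index is a defect, and conjectured that finiteness is not needed. We prove this for fusion over every positive-energy conformal net, rational or not. Over such a net we also prove Haag duality for the fused defect, and we identify its vacuum sector with the Connes fusion of the two vacuum sectors. The identification is characterized by an explicit self-dual cone and is associative. The proofs apply to a class of nets, defined by an operator-valued weight, that contains both the positive-energy nets and the nets of finite index. If the two outer nets lie in this class, the fusion is a defect with no assumption on the middle net.
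\end{abstract}

\maketitle

\section*{Introduction}

A defect joins two field theories along an interface. For conformal nets this notion was introduced by Bartels, Douglas, and Henriques \cite{BDH-fusion}, together with an operation of \emph{fusion}, which is the composition of $1$-morphisms in their $3$-category \cite{BDH-3cat}. Their three main theorems say that a fusion of defects is a defect, that it satisfies Haag duality on the fusion of the vacuum sectors, and that this Hilbert space is its own vacuum sector. All three assume that the net in the middle has finite index. That assumption forces the net to have finitely many irreducible sectors \cite{KLM}, so it excludes even the free boson. They conjecture \cite[\S1.E]{BDH-fusion} that the fusion of two defects is always a defect.

In this paper we remove the finiteness assumption from all three theorems for every \emph{positive-energy} net. These are the strongly additive, diffeomorphism covariant conformal nets in the traditional sense. The coordinate-free axioms of \cite{BDH-nets} also allow nets without positive energy. For those we need a hypothesis, described below, so the conjecture is not settled in its entirety.

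Conformal nets will be coordinate-free and irreducible. Defects will be nonzero, and are otherwise arbitrary. Appendix~\ref{app:vN} contains the facts we need about von Neumann algebras, and Appendix~\ref{app:nets} recalls the definitions of nets and defects.

\subsection*{Conformal nets of semifinite index}
The index of a net $\cB$ is the index of its two-interval inclusion $\cB(I_1)\vox\cB(I_3)\subset\hat\cB(I_1\cup I_3)$. When it is finite, the inclusion has a conditional expectation. We say that $\cB$ has \emph{semifinite index} if the inclusion has an operator-valued weight that stays semifinite when $I_1$ is shortened (Definition~\ref{def:semifinite}). Nets of finite index have this property, and it passes to tensor products and complex conjugates.

\begin{introthm}[Positive energy implies semifinite index]\label{thm:A}
Every positive-energy conformal net has semifinite index.
\end{introthm}

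\noindent This is Theorem~\ref{thm:positive} below. Examples of infinite index are the $U(1)$-current net \cite{BMT,BS} and the Virasoro net with $c=1$ \cite{Xu}.

\subsection*{Composition of defects}
Let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects. Their vacuum sectors can be fused along an interval $I$ labelled by $\cB$, which gives a Hilbert space $H_0(D)\boxtimes_{\cB(I)}H_0(E)$. The algebras of the fusion $D\circledast_\cB E$ are generated on this space by those of $D$ and $E$.

\begin{introthm}[Existence of fusion of defects]\label{thm:B}
The fusion $D\circledast_\cB E$ is a defect if $\cB$ has semifinite index, or if $\cA$ and $\cC$ both have semifinite index.
\end{introthm}

\noindent The two cases are Theorems~\ref{thm:defect} and~\ref{thm:outer}. The case of a middle net of finite index is \cite[Thm.~1.44]{BDH-fusion}.

\subsection*{Haag duality and the $1\boxtimes 1$-isomorphism}
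For the next two results, $\cB$ has semifinite index and $\cA$ and $\cC$ are arbitrary. They extend \cite[Thm.~5.2]{BDH-fusion} and \cite[Thm.~6.2]{BDH-fusion}.

\begin{introthm}[Haag duality]\label{thm:C}
On $H_0(D)\boxtimes_{\cB(I)}H_0(E)$, the algebra of $D\circledast_\cB E$ on the upper half-circle is the commutant of its algebra on the lower half-circle.
\end{introthm}

\begin{introthm}[The $1\boxtimes1$-isomorphism]\label{thm:D}
There is a canonical unitary isomorphism of sectors
\[
\Omega_{D,E}\colon H_0(D\circledast_\cB E)\longrightarrow H_0(D)\boxtimes_{\cB(I)}H_0(E).
\]
It is characterized by a positivity property, and it is associative.
\end{introthm}

\noindent These are proved as Theorem~\ref{thm:haag}, Theorem~\ref{thm:omega}, and Proposition~\ref{prop:assoc}. Theorem~\ref{thm:omega} builds the self-dual cone of the target of $\Omega_{D,E}$ from the cones of $H_0(D)$ and $H_0(E)$. Such a construction is asked for at the end of the introduction of \cite{BDH-fusion}.

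\subsection*{Outline of the argument}
Let $T$ be the algebra of the fusion on the upper half-circle, and let $T_1\supset T$ be the commutant of the algebra on the lower half-circle. Removing a short interval $K$ from the lower half-circle enlarges the commutant to an algebra $\hat T\supset T_1\vox\cB(K)$. The standard form of $\hat T$ can be computed. It is a version of the keyhole fusion of \cite[Thm.~4.11]{BDH-fusion}.

In \cite{BDH-fusion} the keyhole is filled with a vacuum sector, and Haag duality is proved by comparing statistical dimensions. Both steps need finite index. We leave the keyhole open. The weight of $\cB$ induces an operator-valued weight $\hat T\to T_1\vox\cB(K)$, which gives an isometry from $L^2T_1$, fused with the Hilbert space of an annulus, into $L^2\hat T$. By strong additivity the annulus is an invertible bimodule, so it can be cancelled. What remains is a unitary from $L^2T_1$ to the fusion of the vacuum sectors, and the equality $T=T_1$ follows from it.

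The proof of Theorem~\ref{thm:A} uses the double cover of the circle and the geometric modular flow of a product state, which are due to Longo--Xu \cite{LX} and Kawahigashi--Longo \cite{KL}; see also \cite{LMR}. Operator-valued weights on the two-interval inclusion were considered by Weiner \cite[\S4.3]{Weiner}. The existence of the weight follows quickly from these ideas, and the additional point in Theorem~\ref{thm:A} is its semifiniteness after shortening an interval. The Hilbert space of the annulus for non-rational nets has recently been studied by Gui \cite{Gui}, who proves Haag duality for the associated open and closed field theories.

\begin{remark*}
We do not know whether every coordinate-free net has semifinite index, and we know of none that does not. By Theorem~\ref{thm:B}, a counterexample to the conjecture would need such a net in the middle and also on one of the two sides.
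\end{remark*}

\section{Conformal nets of semifinite index}

\subsection{The definition}
Let $S$ be a circle, cut into four consecutive intervals $I_1,\dots,I_4$. On the vacuum sector $H_0(S)$ of $\cB$ put
\[
\hat\cB(I_1\cup I_3):=\big(\cB(I_2)\vee\cB(I_4)\big)'\;\supset\;\cB(I_1)\vox\cB(I_3).
\]
Strong additivity and Haag duality give
\begin{equation}\label{eq:relcomm}
\hat\cB(I_1\cup I_3)\cap\cB(I_3)'=\cB(I_2\cup I_3\cup I_4)'=\cB(I_1).
\end{equation}
In particular, $\cB(I_1)\vox\cB(I_3)$ has trivial relative commutant in $\hat\cB(I_1\cup I_3)$.

Now cut $S$ into six intervals:
\begin{equation}\label{eq:six}
\begin{tikzpicture}[xscale=3.6,yscale=1.3,baseline=(current bounding box.center)]
\draw (0,0) rectangle (2,1);
\foreach \x in {0.667,1.333} \draw (\x,0.93)--(\x,1.07);
\foreach \x in {0.667,0.833,1.167,1.333} \draw (\x,-0.07)--(\x,0.07);
\node at (1,1.22) {$J$};
\node at (-0.1,0.5) {$O_l$};
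\node at (2.1,0.5) {$O_r$};
\node at (0.75,-0.25) {$K_l$};
\node at (1,-0.23) {$K$};
\node at (1.25,-0.25) {$K_r$};
\end{tikzpicture}
\end{equation}
We write $J^+:=O_l\cup J\cup O_r$ and $K^+:=K_l\cup K\cup K_r$, and
\[
N:=\cB(J),\qquad C:=\cB(K),\qquad \hat N:=\hat\cB(J\cup K)\subset\hat\cB(J^+\cup K).
\]

\begin{definition}\label{def:semifinite}
The net $\cB$ has \emph{semifinite index} if there is a normal faithful semifinite operator-valued weight
\[
\W\colon\hat\cB(J^+\cup K)\longrightarrow\cB(J^+)\vox C
\]
such that $\fn:=\{a\in\hat N\mid \W(a^*a)\text{ is bounded}\}$ is ultraweakly dense in $\hat N$.
\end{definition}

Any two configurations \eqref{eq:six} are diffeomorphic, so the condition does not depend on the one chosen. The relative commutant being trivial, $\W$ is unique up to a positive scalar \cite[\S6]{Haagerup-II}.

\begin{lemma}\label{lem:restrict}
Let $\W\colon\hat\cB(J^+\cup K)\to\cB(J^+)\vox C$ be a normal faithful semifinite operator-valued weight.
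\begin{enumerate}[\rm(i)]
\item $\W$ restricts to an operator-valued weight $\hat N\to N\vox C$.
\item If $\varphi(\W(y))<\infty$ for some faithful normal state $\varphi$ and some nonzero positive $y\in\hat N$, then $\fn$ is dense in $\hat N$.
\item If $\fn\ne0$, then the elements $\W(b^*a)$ with $a,b\in\fn$ span a dense ideal of $N\vox C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative commutants of $\cB(O_l)\vee\cB(O_r)$ in the source and the target of $\W$ are $\hat N$ and $N\vox C$. So (i) follows from Lemma~\ref{lem:commutant}.

In (ii), $\W(y)$ has no infinite part, because $\varphi$ is faithful. Its spectral projections $e_t\in N\vox C$ for the intervals $[0,t]$ therefore increase to $1$. For large $t$, the element $y^{1/2}e_t$ is nonzero and lies in $\fn$. Now $\fn$ is a left ideal of $\hat N$, so its closure is $\hat Ne$ for a projection $e\neq0$. Since $\fn$ is also a right $N\vox C$-module, $e$ commutes with $N\vox C$. Thus $e=1$.

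The span in (iii) is a two-sided ideal of the factor $N\vox C$. It is nonzero because $\W$ is faithful.
\end{proof}

\begin{proposition}
A net of finite index has semifinite index. Tensor products and complex conjugates of nets of semifinite index have semifinite index.
\end{proposition}

\begin{proof}
In the first case take for $\W$ the minimal conditional expectation. For a tensor product take $\W_1\otimes\W_2$ \cite[Thm.~5.5]{Haagerup-II}; then $\fn$ contains $\fn_1\otimes_{\mathit{alg}}\fn_2$. Complex conjugation replaces the algebras in Definition~\ref{def:semifinite} by their conjugates.
\end{proof}

The weight will be used through the following construction.

\begin{lemma}\label{lem:transport}
Let $\cB$ have semifinite index. Let $\ell$ be a Hilbert space, let $p$ be a nonzero projection in $\bB(\ell)\vox(\cB(O_l)\vee\cB(O_r))$, and put $H:=p(\ell\otimes H_0(S))$. Let $Y\subset\bB(H)$ be a von Neumann algebra that commutes with the actions of $\cB(K^+)$ and $\hat N$, and put
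\[
T_1:=\big(Y\vee\cB(K^+)\big)',\qquad \hat T:=\big(Y\vee\cB(K_l)\vee\cB(K_r)\big)'.
\]
Then $T_1\vee C=T_1\vox C$, and there is a normal faithful semifinite operator-valued weight $\W_T\colon\hat T\to T_1\vox C$ with $\W_T(b^*a)=\W(b^*a)$ for all $a,b\in\fn$.
\end{lemma}

\begin{proof}
The commutants on $H$ of $\cB(K^+)$ and of $\cB(K_l)\vee\cB(K_r)$ are
\[
P:=p\big(\bB(\ell)\vox\cB(J^+)\big)p\qquad\text{and}\qquad\hat P:=p\big(\bB(\ell)\vox\hat\cB(J^+\cup K)\big)p.
\]
By the split property $P\vee C=P\vox C$. The projection $p$ lies in the target of $\id\otimes\W$, so that weight restricts to a normal faithful operator-valued weight $\hat P\to P\vox C$. We have $Y\subset P$ and
\[
Y'\cap\hat P=\hat T,\qquad Y'\cap(P\vox C)=(Y'\cap P)\vox C=T_1\vox C.
\]
Lemma~\ref{lem:commutant} now gives a normal faithful operator-valued weight $\W_T\colon\hat T\to T_1\vox C$.

An element $y\in\hat N$ acts on $H$ as $p(1\otimes y)p$. If $y=b^*a$ with $a,b\in\fn$, then $\W_T$ sends it to $p(1\otimes\W(y))p$, as claimed. The left ideal $\{x\in\hat T\mid\W_T(x^*x)\text{ bounded}\}$ thus contains $\fn$, so its closure contains $1$. Hence $\W_T$ is semifinite.
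\end{proof}

\subsection{Positive-energy nets}
A \emph{positive-energy net} is a strongly additive, diffeomorphism covariant local net on $S^1\subset\mathbb C$ with positive energy and a unique cyclic vacuum vector $\xi_0$. It is regarded as a coordinate-free net by \cite[Prop.~4.9]{BDH-nets}; the split property is automatic \cite{MTW}. Let $\omega$ be the vacuum state, and let $I'$ denote the closure of $S^1\setminus I$. We identify $S^1$ with $\mathbb R\cup\{\infty\}$ by $e^{i\theta}\mapsto\tan(\theta/2)$, and use three standard facts \cite{BGL93,GF}.
\begin{enumerate}[(a)]
\item $\Diff_+(S^1)$ has a continuous projective unitary representation on $H_0(S^1)$ that implements the maps $\cB(\gamma)$. The generator $L_0$ of rotations is positive.
\item (Reeh--Schlieder.) The vector $\xi_0$ is cyclic and separating for every $\cB(I)$.
\item (Bisognano--Wichmann.) The modular group of $\omega$ on $\cB(I)$ is $\cB(\delta_I(t))$. Here $\delta_{[0,\infty]}(t)x=e^{-2\pi t}x$, and $\delta_{gI}=g\delta_Ig^{-1}$ for every M\"obius transformation $g$. In particular $\delta_{I'}(t)=\delta_I(-t)$.
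\end{enumerate}

Let $G$ be the universal cover of the M\"obius group. Lifting through the double cover $\pi\colon S^1\to S^1$, $z\mapsto z^2$, gives a homomorphism $G\to\Diff_+(S^1)$. By Bargmann's theorem \cite{Bargmann}, the resulting projective representation of $G$ comes from a unitary representation $V$. Regard $\delta_I$ as a one-parameter subgroup of $G$, and define positive operators $\Delta_I$ by
\[
\Delta_I^{it}=V(\delta_I(t)).
\]
The next lemma is a familiar consequence of positive energy; compare \cite{BGL02}.

\begin{lemma}\label{lem:domain}
If $I_0\subset I$, then $\Dom\Delta_{I_0}^{1/2}\subset\Dom\Delta_I^{1/2}$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the generators in $V$ of the flows of $\partial_x$ and $x^2\partial_x$. The generator of rotations in $V$ is $\frac12(P+P')$. It equals $\frac12L_0$ up to an additive constant, so $P+P'\ge-c$ on smooth vectors for some $c$. Conjugating by dilations gives $sP+s^{-1}P'\ge-c$ for all $s>0$. Dividing by $s$ and letting $s\to\infty$, we find $P\ge0$.

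By shortening $I$ one end at a time, we may assume that $I_0\neq I$ and that they share an endpoint. After a M\"obius transformation, the pair $(I,I_0)$ is then $([0,\infty],[1,\infty])$ or $([-\infty,0],[-\infty,-1])$. Use the upper sign in the first case and the lower sign in the second. We have $\Delta_{I_0}=e^{\pm iP}\Delta_Ie^{\mp iP}$ and
\begin{equation}\label{eq:borchers}
\Delta_I^{it}\,e^{\pm iP}\eta=e^{iz(t)P}\Delta_I^{it}\eta,\qquad z(t):=\pm e^{\mp2\pi t}.
\end{equation}
A vector $\eta$ lies in $\Dom\Delta_I^{1/2}$ if and only if $t\mapsto\Delta_I^{it}\eta$ has a bounded continuous extension to the strip $-\frac12\le\operatorname{Im}t\le0$ that is holomorphic inside. On this strip $\operatorname{Im}z(t)\ge0$. Since $P\geq0$, the operators $e^{iz(t)P}$ are contractions there, strongly continuous in $t$ and holomorphic inside. So \eqref{eq:borchers} shows that $\Dom\Delta_{I_0}^{1/2}=e^{\pm iP}\Dom\Delta_I^{1/2}$ is contained in $\Dom\Delta_I^{1/2}$.
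\end{proof}

\begin{theorem}\label{thm:positive}
A positive-energy net has semifinite index.
\end{theorem}

\begin{proof}
For an interval $I$, the preimage $\pi^{-1}(I)$ consists of two disjoint intervals. Let $\cR(I)$ be the algebra they generate. The split property and the map $\pi$ identify $\cR(I)$ with $\cB(I)\vox\cB(I)$, compatibly with inclusions of intervals. Let $\varphi_I$ be the faithful state on $\cR(I)$ that corresponds to $\omega\otimes\omega$. By (a) and (c),
\[
\Ad\Delta_I^{it}=\sigma_t^{\varphi_I}\ \text{ on }\cR(I),\qquad\Ad\Delta_I^{it}=\sigma_{-t}^{\varphi_{I'}}\ \text{ on }\cR(I').
\]
By the second equation and Theorem~\ref{thm:connes}, there is a normal faithful semifinite weight $\hat\varphi_I$ on $\cR(I')'$ with $d\hat\varphi_I/d\varphi_{I'}=\Delta_I$, and its modular group is $\Ad\Delta_I^{it}$. By the first equation and Theorem~\ref{thm:haagerup}, there is a normal faithful semifinite operator-valued weight
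\[
\W\colon\cR(I')'\to\cR(I)\qquad\text{with}\qquad\hat\varphi_I=\varphi_I\circ\W.
\]

Choose an interval $I_0$ in the interior of $I$. Let $J^+$ and $K$ be the components of $\pi^{-1}(I)$, and let $J$ be the component of $\pi^{-1}(I_0)$ that lies in $J^+$. Then $\W$ has the source and target required in Definition~\ref{def:semifinite}, and $\cR(I_0')'\subset\hat N$.

The preceding discussion also applies to $I_0$. So by Theorem~\ref{thm:connes} there is a nonzero $\varphi_{I_0'}$-bounded vector $\xi\in\Dom\Delta_{I_0}^{1/2}$. Its associated operator is
\[
r_\xi\colon H_0(S^1)\otimes H_0(S^1)\to H_0(S^1),\qquad x(\xi_0\otimes\xi_0)\mapsto x\xi\quad(x\in\cR(I_0')),
\]
and $y:=r_\xi r_\xi^*$ is a nonzero positive element of $\cR(I_0')'\subset\hat N$. Now $\cR(I')\subset\cR(I_0')$, and by (b) the vector $\xi_0\otimes\xi_0$ is already cyclic for $\cR(I')$. Hence $\xi$ is also $\varphi_{I'}$-bounded, \emph{with the same operator} $r_\xi$. Theorem~\ref{thm:connes} and Lemma~\ref{lem:domain} give
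\[
\varphi_I(\W(y))=\hat\varphi_I(r_\xi r_\xi^*)=\|\Delta_I^{1/2}\xi\|^2<\infty.
\]
Lemma~\ref{lem:restrict}(ii) completes the proof.
\end{proof}

\section{Horizontal fusion through a bridge}\label{sec:bridge}

In this section $\cB$ is an arbitrary conformal net.

\subsection{The bridge fusion}
Consider the circles
\[
S_l:=\partial([0,1]\times[0,1]),\qquad S_r:=\partial([1,2]\times[0,1]),\qquad S_b:=\partial([0,2]\times[0,1]),
\]
oriented counterclockwise and parametrized by arc length, and put $I:=S_l\cap S_r$. Let $j(x,y)=(x,1-y)$, and let the subscripts $\top$ and $\bot$ denote upper and lower halves. We realize \eqref{eq:six} on $S_b$ by
\begin{gather*}
J=[\tfrac23,\tfrac43]\times\{1\},\qquad O_l=S_b\cap\{x\le\tfrac23\},\qquad O_r=S_b\cap\{x\ge\tfrac43\},\\
K_l=[\tfrac23,\tfrac56]\times\{0\},\qquad K=[\tfrac56,\tfrac76]\times\{0\},\qquad K_r=[\tfrac76,\tfrac43]\times\{0\}.
\end{gather*}
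The reflection $j$ identifies $\cB(K^+)$ with $N^\op$. Put $J_l:=j(K_l)$, $J_r:=j(K_r)$, and
\[
A:=\cB(J_l)\vox\cB(J_r)\subset N.
\]

Let $\tilde S_l$ be the circle obtained from $J_l\cup O_l\cup K_l$ by identifying its two endpoints, and define $\tilde S_r$ in the same way. Fix once and for all diffeomorphisms $\tilde S_l\to S_l$ and $\tilde S_r\to S_r$ that commute with $j$ and are the identity near $O_l$ and $O_r$. We use them to identify these circles.

Let $I_l$ and $I_r$ be the closures of $S_l\setminus O_l$ and $S_r\setminus O_r$. By a \emph{pair} $X=(X_l,X_r)$ we mean a $\cB(I_l)$-module and a $\cB(I_r)$-module. Under our identifications $I_l=J_l\cup K_l$ and $I_r=J_r\cup K_r$, so $X_l\otimes X_r$ is an $A$--$A$-bimodule. We compare two functors on pairs, the horizontal fusion and the \emph{bridge fusion}:
\[
\sF(X):=X_l\boxtimes_{\cB(I)}X_r,\qquad\sG(X):=L^2N\boxtimes_A(X_l\otimes X_r).
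\]
The algebras of the left and right halves of $J$ and of $K^+$ act on $\sF(X)$ through $X_l$ and $X_r$. On $\sG(X)$, the algebras $\cB(K_l)$ and $\cB(K_r)$ act through $X_l$ and $X_r$, and the algebra $\End(L^2N_A)$ acts through $L^2N$. This last algebra contains $N$, acting on the left of $L^2N$, and $C\subset N^\op$, acting on the right.

Let $X^0:=(H_0(S_l),H_0(S_r))$ be the pair of vacuum sectors of $\cB$.

\begin{lemma}\label{lem:bridge}
\begin{enumerate}[\rm(i)]
\item Both $\sF(X^0)$ and $\sG(X^0)$ are isomorphic to $H_0(S_b)$ as $S_b$-sectors. The action on $\sG(X^0)$ identifies $\End(L^2N_A)$ with $\hat N$.
\item For every pair $X$, the space $\sG(X)$ has the form $p(\ell\otimes H_0(S_b))$ with $p\in\bB(\ell)\vox(\cB(O_l)\vee\cB(O_r))$. In this form $\hat N$, $\cB(K_l)$, and $\cB(K_r)$ act on the factor $H_0(S_b)$.
\item The actions above generate actions of $N$ and $\cB(K^+)$ on $\sF(X)$ and on $\sG(X)$. There is a natural unitary $\Phi\colon\sF\to\sG$ that intertwines them, and it is unique up to a phase.
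\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\sF(X^0)$ this is the gluing isomorphism \eqref{eq:glue}. The space $L^2N$ is the vacuum sector on the double $J\cup_{\partial J}\bar J$, and fusion over $A$ is fusion over $\cB(J_l)$ followed by fusion over $\cB(J_r)$. Applying \eqref{eq:glue} twice, we find that $\sG(X^0)$ is the vacuum sector on the circle made of $J$, of $O_l\cup K_l$, of the middle part $K$ of $\bar J$, and of $K_r\cup O_r$. That circle is $S_b$.

By Haag duality, the commutant of the left $A$-action on $X^0_l\otimes X^0_r$ is $\cB(O_l\cup K_l)\vox\cB(K_r\cup O_r)$. By Lemma~\ref{lem:cancel}, $\End(L^2N_A)$ is the commutant of this algebra on $\sG(X^0)$, which is $\hat N$.

(ii), (iii) Choose isometric module maps $X_l\to\ell^2\otimes X_l^0$ and $X_r\to\ell^2\otimes X_r^0$. By Haag duality their range projections lie in $\bB(\ell^2)\vox\cB(O_l)$ and $\bB(\ell^2)\vox\cB(O_r)$. Let $\ell:=\ell^2\otimes\ell^2$ and let $p$ be the product of the two projections. Then
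\[
\sF(X)=p(\ell\otimes\sF(X^0)),\qquad\sG(X)=p(\ell\otimes\sG(X^0)).
\]
All the actions listed before the lemma are natural in $X$, so they take place on the second factors. This proves (ii) and the first statement of (iii).

In this description, morphisms of pairs act by elements of $\bB(\ell)\vox(\cB(O_l)\vee\cB(O_r))$. If $\Phi^0\colon\sF(X^0)\to\sG(X^0)$ is a unitary of $S_b$-sectors, then $1\otimes\Phi^0$ intertwines those elements, and so restricts to the required $\Phi$. Conversely, any $\Phi$ is determined by its value on $X^0$, which is a unitary between irreducible $S_b$-sectors.
\end{proof}

Through $\cB(K^+)=N^\op$, the space $\sG(X)$ is a right $N$-module. By Lemma~\ref{lem:standard} we have $L^2\hat N=L^2N\boxtimes_AL^2N$; this is the Hilbert space of an annulus. Therefore
\begin{equation}\label{eq:Ghat}
\hat\sG(X):=\sG(X)\boxtimes_AL^2N=\sG(X)\boxtimes_NL^2N\boxtimes_AL^2N=\sG(X)\boxtimes_NL^2\hat N.
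\end{equation}

\subsection{The bridge fusion of vacuum sectors of defects}
Let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects, with color-change points on the lines $x=\frac12$ and $x=\frac32$ respectively. Let $X:=(H_0(D),H_0(E))$ be the pair of their vacuum sectors on $S_l$ and $S_r$, and put
\[
M:=D(\tilde S_{l,\top})\vox E(\tilde S_{r,\top}),\qquad M_0:=D(O_{l,\top})\vox E(O_{r,\top}).
\]
The subalgebras $M_0$ and $A$ of $M$ commute, and by strong additivity they generate $M$. We have $X_l\otimes X_r=L^2M$, so
\[
H:=\sG(X)=L^2N\boxtimes_AL^2M.
\]
This is a faithful right $M$-module. The left and right actions of $M_0$ on $H$ are generated by endomorphisms of the pair $X$. They therefore commute with $\hat N$ and $\cB(K^+)$, and they are intertwined by $\Phi$.

Use $\Phi$ to identify $H$ with $H_0(D)\boxtimes_{\cB(I)}H_0(E)$. By strong additivity, the algebras of the fusion on the two half-circles become
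\begin{equation}\label{eq:T}
\begin{split}
T&:=(D\circledast_\cB E)(S^1_\top)=M_0\vee N,\\
T^\op&\phantom{:}=(D\circledast_\cB E)(S^1_\bot)=M_0^\op\vee N^\op.
\end{split}
\end{equation}
With $Y:=M_0^\op$, the algebras of Lemma~\ref{lem:transport} are
\[
T_1=(T^\op)'\supset T\qquad\text{and}\qquad\hat T=(M_0^\op\vee A^\op)'=\End(H_M).
\]
The next result is the form of \cite[Thm.~4.11]{BDH-fusion} that we need.

\begin{proposition}\label{prop:keyhole}
There is a canonical unitary $\Psi\colon L^2\hat T\to\hat\sG(X)=H\boxtimes_NL^2\hat N$. Under $\Psi$, the left action of $T_1$ and the right action of $M_0$ become their actions on $H$. The left action of $C$ and the right action of $\hat N$ become their actions on $L^2\hat N$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:standard} gives
\[
L^2\hat T=H\boxtimes_M\overline H=H\boxtimes_ML^2M\boxtimes_AL^2N=H\boxtimes_AL^2N.
\]
The left action of $\hat T$ is its action on $H$. The right action of $\hat T$ is its action on $\overline H$. For $\hat N$ this is the action on the last factor $L^2N$. For $M_0$ it is right multiplication on $L^2M$, which becomes the right action on $H$.

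Now apply \eqref{eq:Ghat}. The left action of $T_1$ and the right action of $M_0$ commute with the right action of $N$, so they stay on $H$. The algebra $C$ acts on $H$ as a subalgebra of $N^\op$. Under $H=H\boxtimes_NL^2N$ it therefore acts on the right of the new factor $L^2N$. This is its left action on $L^2\hat N=L^2N\boxtimes_AL^2N$.
\end{proof}

\section{Haag duality for composition of defects}

We keep the notation of Section~\ref{sec:bridge}, and now assume that $\cB$ has semifinite index.

Apply Lemma~\ref{lem:lambda} to the weight $\W\colon\hat N\to N\vox C$ and to the weight $\W_T\colon\hat T\to T_1\vox C$ of Lemma~\ref{lem:transport}. For $a\in\fn$ we get maps
\[
\rho^N_a\colon L^2N\otimes L^2C\to L^2\hat N,\qquad\rho^T_a\colon L^2T_1\otimes L^2C\to L^2\hat T.
\]
The first is left $N$-linear. For every right $N$-module $Z$ it therefore induces a map $1\boxtimes\rho^N_a\colon Z\otimes L^2C\to Z\boxtimes_NL^2\hat N$.

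\begin{lemma}\label{lem:gamma}
There is a unique isometry $\Gamma\colon L^2T_1\boxtimes_NL^2\hat N\to L^2\hat T$ such that
\begin{equation}\label{eq:gamma}
\Gamma\circ(1\boxtimes\rho^N_a)=\rho^T_a\qquad\text{for all }a\in\fn.
\end{equation}
It intertwines the left actions of $T_1$ and $C$ and the right actions of $\hat N$ and $M_0$. On its source, $T_1$ and $M_0$ act on the first factor, and $C$ and $\hat N$ on the second.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lambda}, the operators $(1\boxtimes\rho^N_b)^*(1\boxtimes\rho^N_a)$ and $(\rho^T_b)^*\rho^T_a$ on $L^2T_1\otimes L^2C$ are right multiplication by $\W(a^*b)$ and by $\W_T(a^*b)$. These elements are equal. The ranges of the maps $1\boxtimes\rho^N_a$ span a dense subspace, so \eqref{eq:gamma} defines an isometry.

Both $1\boxtimes\rho^N_a$ and $\rho^T_a$ are left linear over $T_1$ and $C$, and both satisfy $(\rho_a\xi)x^*=\rho_{xa}\xi$ for $x\in\hat N$. This gives three of the four intertwining properties. An element $m\in M_0$ lies in $T_1$ and commutes with $a$, so
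\[
\rho^T_a(\xi m^*)=\rho^T_{am}\xi=\rho^T_{ma}\xi=(\rho^T_a\xi)m^*.
\]
Right multiplication by $m^*$ on $L^2T_1$ is right $N$-linear, so $1\boxtimes\rho^N_a$ intertwines it as well. This gives the fourth.
\end{proof}

\begin{maintheorem}\label{thm:haag}
Let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects, and let $\cB$ have semifinite index. Then
\[
(D\circledast_\cB E)(S^1_\top)=(D\circledast_\cB E)(S^1_\bot)'\qquad\text{on }H_0(D)\boxtimes_{\cB(I)}H_0(E).
\]
In other words, $T=T_1$. Moreover, there is a unitary map of $T$--$T$-bimodules $U\colon L^2T\to H$ such that $\Psi\Gamma=U\boxtimes1$.
\end{maintheorem}

\begin{proof}
On $L^2\hat N$, an operator that commutes with the left action of $C$ and the right action of $\hat N$ lies in $C'\cap\hat N$. By \eqref{eq:relcomm} this algebra is $N$. So those two actions generate the full commutant of the left action of $N$.

By Proposition~\ref{prop:keyhole} and Lemma~\ref{lem:gamma}, the isometry
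\[
\Psi\Gamma\colon L^2T_1\boxtimes_NL^2\hat N\longrightarrow H\boxtimes_NL^2\hat N
\]
intertwines those two actions. Lemma~\ref{lem:cancel} shows that $\Psi\Gamma=U\boxtimes1$ for a unique right $N$-linear isometry $U\colon L^2T_1\to H$. The map $\Psi\Gamma$ is also left $T_1$-linear and right $M_0$-linear. By the injectivity statement in Lemma~\ref{lem:cancel}, so is $U$.

By \eqref{eq:T}, the projection $z:=1-UU^*$ commutes with $T^\op$, so it lies in $T_1$. Then $Uz=zU=0$. Since $U$ is injective and $T_1$ acts faithfully on $L^2T_1$, we get $z=0$. Thus $U$ is unitary.

Being left $T_1$-linear, $U$ identifies the commutant of $T_1$ on $L^2T_1$ with its commutant on $H$. The former is the right action of $T_1$. The latter is $T^\op$, which is generated by the right actions of $M_0$ and $N$, and $U$ intertwines those. So $T_1$ is generated by $M_0$ and $N$. That is, $T_1=T$, and $U$ is a map of $T$--$T$-bimodules.
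\end{proof}

\begin{maintheorem}\label{thm:defect}
Let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects. If $\cB$ has semifinite index, and in particular if it has positive energy, then $D\circledast_\cB E$ is a defect from $\cA$ to $\cC$.
\end{maintheorem}

\begin{proof}
Only the vacuum sector axiom for the standard circle has to be checked (Appendix~\ref{app:nets}). By Theorem~\ref{thm:haag}, the bimodule $L^2T$ is isomorphic to $H_0(D)\boxtimes_{\cB(I)}H_0(E)$. Let $Q$ be a white interval with $j(Q)=Q$. By the vacuum sector axiom for $D$, the algebra $\cA(Q)$ acts on $H_0(D)$. It commutes with $\cB(I)$, so it acts on the fusion, extending the actions of $\cA(Q_\top)$ and $\cA(Q_\bot)$. Black intervals are treated in the same way, using $E$.
\end{proof}

The composition of defects can also be defined through the fiber product $\ast$ of von Neumann algebras \cite[\S1.F]{BDH-fusion}.

\begin{corollary}
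If $\cB$ has semifinite index, then $D\circledast_\cB E=D\ast_\cB E$.
\end{corollary}

\begin{proof}
For any $\cB$ one has $(D\ast_\cB E)(S^1_\top)=(D\circledast_\cB E)(S^1_\bot)'$, by \cite[\S1.F]{BDH-fusion}. Every genuinely bicolored interval is isomorphic to $S^1_\top$.
\end{proof}

\section{The $1\boxtimes1$-isomorphism}

We continue to assume that $\cB$ has semifinite index. Define
\[
\Omega_{D,E}:=\Phi^{-1}U\colon\ H_0(D\circledast_\cB E)=L^2T\longrightarrow H_0(D)\boxtimes_{\cB(I)}H_0(E).
\]
This is a unitary map of $T$--$T$-bimodules, and hence, by strong additivity, of sectors.

It remains to fix the phase of $\Phi$. If $D$ and $E$ are the identity defects of $\cB$, then $\Omega_{D,E}$ is a map between irreducible sectors. We choose the phase for which it is inverse to the canonical gluing isomorphism $\Upsilon$ of \cite[\S4.D]{BDH-fusion}.

\subsection{The self-dual cone}
Let $a\in\fn$, $\zeta\in L^2(C)_+$, and $v\in\Hom(L^2A_A,L^2N_A)$, and put $\bar v(\xi):=v(\xi^*)^*$. For any pair $X$, use the two descriptions of $\hat\sG(X)$ in \eqref{eq:Ghat} to define
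\begin{alignat*}{2}
\alpha_v&\colon X_l\otimes X_r\to\hat\sG(X),&\qquad\alpha_v&:=v\boxtimes1\boxtimes\bar v,\\
\beta_{a,\zeta}&\colon\sG(X)\to\hat\sG(X),&\beta_{a,\zeta}(\eta)&:=a\cdot(1\boxtimes\rho^N_a)(\eta\otimes\zeta).
\end{alignat*}
In the last formula, $a$ acts on the leftmost factor of $L^2N\boxtimes_A(X_l\otimes X_r)\boxtimes_AL^2N$. We call the composites
\[
\sm:=\Phi^{-1}\beta_{a,\zeta}^*\,\alpha_v\colon\ X_l\otimes X_r\longrightarrow X_l\boxtimes_{\cB(I)}X_r
\]
the \emph{merging maps} of $\cB$. They are natural in $X$, and their definition involves no defects.

\begin{maintheorem}\label{thm:omega}
Let $\Sigma\subset H_0(D)\boxtimes_{\cB(I)}H_0(E)$ be the set of vectors $\sm(\xi\otimes\eta)$, where $\sm$ is a merging map and $\xi$ and $\eta$ lie in the self-dual cones of $H_0(D)$ and $H_0(E)$.
\begin{enumerate}[\rm(i)]
\item $\Sigma$ spans a dense subspace.
\item $\Omega_{D,E}$ is the unique unitary map of $T$--$T$-bimodules with $\Sigma\subset\Omega_{D,E}(L^2(T)_+)$.
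\item $\Omega_{D,E}(L^2(T)_+)$ is the closed convex cone generated by the vectors $x\theta x^*$ with $x\in T$ and $\theta\in\Sigma$.
\end{enumerate}
In particular, $\Omega$ is natural with respect to isomorphisms of nets and defects.
\end{maintheorem}

\begin{proof}
Identify $\hat\sG(X)$ with $L^2\hat T$ by $\Psi$. From $\Psi\Gamma=U\boxtimes1$ and \eqref{eq:gamma} we get
\begin{equation}\label{eq:betaU}
\beta_{a,\zeta}\,U\theta=a\,\rho^T_a(\theta\otimes\zeta)\qquad(\theta\in L^2T).
\end{equation}

(i) By polarization in $v$, the vectors $\alpha_v(\xi\otimes\eta)$ span a dense subspace of $\hat\sG(X)$. So it is enough to show that the maps $\beta_{a,\zeta}$ have no common kernel. Suppose that \eqref{eq:betaU} vanishes for all $a$ and $\zeta$. By polarization, $b\,\rho^T_a(\theta\otimes\zeta)=0$ for all $a,b\in\fn$. Since $1$ is in the closure of $\fn$, we get $\rho^T_a(\theta\otimes\zeta)=0$. Hence $(\theta\otimes\zeta)\W(a^*b)=0$ for all $a,b\in\fn$, and $\theta=0$ by Lemma~\ref{lem:restrict}(iii).

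(ii) By \eqref{eq:betaU} and Lemma~\ref{lem:lambda}, $\beta_{a,\zeta}U$ maps $L^2(T)_+$ into $L^2(\hat T)_+$. The cones are self-dual, so its adjoint maps $L^2(\hat T)_+$ into $L^2(T)_+$. By Lemma~\ref{lem:standard}, applied to $w=v\boxtimes1\colon L^2M\to H$, the map $\alpha_v$ sends $L^2(M)_+$ into $L^2(\hat T)_+$. Since $\xi\otimes\eta\in L^2(M)_+$,
\[
\Omega_{D,E}^*\,\sm(\xi\otimes\eta)=(\beta_{a,\zeta}U)^*\alpha_v(\xi\otimes\eta)\in L^2(T)_+.
\]
Any other unitary bimodule map is $\Omega_{D,E}z^*$ for a central unitary $z\in T$. Suppose it has the same property, and let $\theta\in\Omega_{D,E}^*\Sigma$. Then $\theta$ and $z\theta$ are both positive and define the same functional on $T$, so they are equal. By (i), $z=1$.

(iii) The given vectors lie in the cone by (ii). Choose a sequence $\theta_n\in\Omega_{D,E}^*\Sigma$ with dense span, and numbers $c_n>0$ such that $\theta:=\sum c_n\theta_n$ converges. The support of $\theta$ dominates that of every $\theta_n$, so it is $1$. Thus $\theta$ is a cyclic and separating vector in the cone, and $L^2(T)_+$ is the closure of $\{x\theta x^*\mid x\in T\}$.

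Finally, rescaling $\W$ multiplies the merging maps by a positive number. So isomorphisms of nets and defects preserve the condition in (ii).
\end{proof}

\subsection{Associativity}
Let $D_1$, $D_2$, $D_3$ be composable defects whose two middle nets $\cB_1$ and $\cB_2$ have semifinite index. Put $H_i:=H_0(D_i)$. On $S^1_\top$, both $(D_1\circledast D_2)\circledast D_3$ and $D_1\circledast(D_2\circledast D_3)$ give the algebra generated by the three upper parts on $H_1\boxtimes_{\cB_1}H_2\boxtimes_{\cB_2}H_3$. We identify the two defects in this way.

\begin{proposition}\label{prop:assoc}
We have
\[
(\Omega_{D_1,D_2}\boxtimes1)\circ\Omega_{D_1\circledast D_2,\,D_3}=(1\boxtimes\Omega_{D_2,D_3})\circ\Omega_{D_1,\,D_2\circledast D_3}.
\]
\end{proposition}

\begin{proof}
Let $\sm_1$ and $\sm_2$ be merging maps of $\cB_1$ and $\cB_2$, and let $\xi_i\in H_i$ be positive. We claim that
\begin{equation}\label{eq:mm}
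\sm_2\big(\sm_1(\xi_1\otimes\xi_2)\otimes\xi_3\big)=\sm_1\big(\xi_1\otimes\sm_2(\xi_2\otimes\xi_3)\big).
\end{equation}
The maps $f_Z:=\sm_2(-\otimes\xi_3)\colon Z\to Z\boxtimes_{\cB_2}H_3$ are natural in the $\cB_2(I_l)$-module $Z$. In particular $f_{H_2}$ is $\cB_1(I_r)$-linear. Apply naturality to the maps $w\boxtimes1\colon H_2\to H_1\boxtimes_{\cB_1}H_2$, where $w\colon L^2\cB_1(I)\to H_1$ is right linear. Their ranges span a dense subspace, so $f_{H_1\boxtimes H_2}=1\boxtimes f_{H_2}$. Now \eqref{eq:mm} is the naturality of $\sm_1$ with respect to $f_{H_2}$.

By Theorem~\ref{thm:omega}(i), the vectors \eqref{eq:mm} span a dense subspace. By Theorem~\ref{thm:omega}(ii), used twice, and the naturality of the merging maps, the left side of \eqref{eq:mm} is the image of a positive vector under the first composite in the statement. Likewise the right side is the image of a positive vector under the second. The two composites are unitary bimodule maps, so they agree by the uniqueness argument in the proof of Theorem~\ref{thm:omega}(ii).
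\end{proof}

\begin{remark}
The interchange isomorphism between horizontal and vertical fusion of sectors is built in \cite[\S6.D]{BDH-fusion} from the $1\boxtimes1$-isomorphism, with no further use of finite index. It is therefore available over every net of semifinite index. We have not checked the remaining coherence conditions of \cite{BDH-3cat} in this generality.
\end{remark}

\section{Fusion over an arbitrary conformal net}

In this section nothing is assumed about $\cB$. We verify the vacuum sector axiom by opening a keyhole in the outer net instead.

Let $H:=H_0(D)\boxtimes_{\cB(I)}H_0(E)$. Identify the white part of $S_b$ with $[-1,1]$, so that $[0,1]$ is its upper half and $j$ is $t\mapsto-t$. For $-1<t<1$, let $T_t\subset\bB(H)$ be the algebra of $D\circledast_\cB E$ on the interval that runs from $t$ over the top of the circle to the black endpoint of $S^1_\top$. Thus $T_0=T$. For $s<t$, the algebras $\cA[s,t]$ and $T_t$ commute and generate $T_s$.

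Embed $Q:=[-\frac78,\frac78]$ in a circle $S$. As an $\cA(Q)$-module,
\begin{equation}\label{eq:Hp}
H=p\big(\ell^2\otimes H_0(S,\cA)\big)\qquad\text{with }p\in\bB(\ell^2)\vox\cA(Q').
\end{equation}

\begin{lemma}\label{lem:outer}
We have $T_{-3/4}\cap\cA[-\frac34,0]'=T$.
\end{lemma}

\begin{proof}
Clearly $T$ is contained in the left side. If $\gamma$ is a diffeomorphism supported in the interior of $Q$ and $u_\gamma\in\cA(Q)$ implements it, then
\[
u_\gamma T_tu_\gamma^*=u_\gamma\big(\cA[t,\tfrac78]\vee T_{7/8}\big)u_\gamma^*=T_{\gamma(t)}\qquad(-\tfrac78\le t<\tfrac78).
\]

Let $x\in T_{-3/4}\cap\cA[-\frac34,0]'$. It commutes with $\cA[-\frac78,-\frac34]$ and with $\cA[-\frac34,0]$, hence with $\cA[-\frac78,0]$. Given $t\in(-\frac34,0)$, choose $\gamma$ supported in $(-\frac78,0)$ with $\gamma(-\frac34)=t$, and take $u_\gamma\in\cA[-\frac78,0]$. Then $x=u_\gamma xu_\gamma^*\in T_t$.

Now choose diffeomorphisms $\gamma_n\to\id$, supported in $[-\frac12,\frac12]$, with $\gamma_n^{-1}(0)<0$. By the previous paragraph $u_{\gamma_n}xu_{\gamma_n}^*\in T_0$. By \eqref{eq:Hp} and Haag duality, $x$ lies in $\bB(\ell^2)\vox\cA([-\frac78,-\frac34]')$, where $\Ad u_{\gamma_n}$ acts as $\id\otimes\cA(\gamma_n)$. The net $\cA$ is continuous, so $u_{\gamma_n}xu_{\gamma_n}^*\to x$ ultraweakly. Thus $x\in T_0$.
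\end{proof}

\begin{maintheorem}\label{thm:outer}
Let ${}_\cA D_\cB$ and ${}_\cB E_\cC$ be defects. If $\cA$ and $\cC$ have semifinite index, then $D\circledast_\cB E$ is a defect, whatever the net $\cB$.
\end{maintheorem}

\begin{proof}
We check the vacuum sector axiom at the white end, using the weight of $\cA$. The black end is symmetric. After a reparametrization, the white interval in the axiom is $[0,\frac12]$. Call an $\cA[0,\frac12]$--$\cA[0,\frac12]$-bimodule \emph{regular} if its two actions extend to $\cA[-\frac12,\frac12]$. By strong additivity, a sub-bimodule of a multiple of a regular bimodule is regular. We must show that $L^2T$ is regular.

Realize \eqref{eq:six} on $S$ by
\[
K_l=[-\tfrac34,-\tfrac12],\quad K=[-\tfrac12,-\tfrac14],\quad K_r=[-\tfrac14,0],\quad O_r=[0,\tfrac12],\quad J=[\tfrac12,\tfrac34],
\]
with $O_l\supset Q'$ the rest of the circle. The symbols $C$, $\hat N$, and $\fn$ now refer to $\cA$. The algebra $Y:=(T_{-3/4})'$ commutes with $\cA[-\frac34,\frac34]$, which contains $\cA(K^+)$ and $\hat N$. So Lemma~\ref{lem:transport} applies to \eqref{eq:Hp}, and by Lemma~\ref{lem:outer} its algebra $T_1$ is $T$. We obtain an operator-valued weight
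\[
\W_T\colon\hat T\to T\vox C,\qquad\hat T=\big(Y_1\vee\cA(K_r)\big)',\quad Y_1:=Y\vee\cA(K_l).
\]

\emph{The bimodule $L^2\hat T$ is regular.} The algebra $Y_1$ commutes with $\cA[-\frac12,\frac34]$, so it lies in $p(\bB(\ell^2)\vox\cA(O_l\cup K_l))p$. By the split property, $H$ is a module over $Y_1\vox\cA(K_r\cup O_r)$. Write this module as $e(Z\otimes H_0(S,\cA))$, where $Z$ is a faithful $Y_1$-module and $e$ is a projection in the commutant. Let $R$ be the commutant of $Y_1$ on $Z$. Then
\[
\hat T=e\big(R\vox\cA(K_r')\big)e,\qquad L^2\hat T=e\big(L^2R\otimes L^2\cA(K_r')\big)e.
\]
Since $e$ commutes with $\cA(O_r)$, this exhibits $L^2\hat T$ as a sub-bimodule of a multiple of $L^2\cA(K_r')$. The interval $O_r$ lies at an end of $K_r'$, so $L^2\cA(K_r')$ is regular by the vacuum sector axiom for $\cA$.

\emph{The bimodule $L^2T$ is regular.} Fix a unit vector $\zeta\in L^2C$. For $a\in\fn$, consider the map $L^2T\to L^2\hat T$, $\xi\mapsto\lambda_a(\xi\otimes\zeta)$, of Lemma~\ref{lem:lambda}. It is right $\cA(O_r)$-linear. It is left $\cA(O_r)$-linear because $a$ commutes with $\cA(O_r)$. These maps have no common kernel, by Lemma~\ref{lem:restrict}(iii). By separability, countably many of them, suitably scaled, form an injective bounded bimodule map $L^2T\to\ell^2\otimes L^2\hat T$. Its polar decomposition embeds $L^2T$ isometrically in a regular bimodule.
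\end{proof}

\appendix
\renewcommand{\thesubsection}{\thesection.\Roman{subsection}}

\section{Von Neumann algebras}\label{app:vN}

Hilbert spaces and preduals are separable. We write $L^2M$ for the standard form of $M$, $L^2(M)_+$ for its self-dual cone, and $\xi\mapsto\xi^*$ for its modular conjugation. From \cite{Haagerup-standard} we use that a normal positive functional has a unique representing vector in the cone, and that $L^2(pMp)=p(L^2M)p$. We also use $L^2(M_1\vox M_2)=L^2M_1\otimes L^2M_2$ and Tomita's commutation theorem for tensor products.

\subsection{Connes fusion}
The following two lemmas are standard \cite{Sauvageot}.

\begin{lemma}\label{lem:cancel}
Let $Z$ be a faithful left $N$-module, with commutant $N'$. For right $N$-modules $X_1$ and $X_2$, the assignment $U\mapsto U\boxtimes1$ is a bijection
\[
\Hom_{N^\op}(X_1,X_2)\longrightarrow\Hom_{N'}(X_1\boxtimes_NZ,\,X_2\boxtimes_NZ),
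\]
compatible with composition and adjoints.
\end{lemma}

\begin{proof}
Write $X_i=p_i(\ell^2\otimes L^2N)$ with $p_i\in\bB(\ell^2)\vox N$. Then $X_i\boxtimes_NZ=p_i(\ell^2\otimes Z)$, and both sides are $p_2(\bB(\ell^2)\vox N)p_1$.
\end{proof}

\begin{lemma}\label{lem:standard}
Let $H$ be a faithful right $M$-module and let $\hat M:=\End(H_M)$. There is a canonical unitary of $\hat M$--$\hat M$-bimodules $L^2\hat M\cong H\boxtimes_M\overline H$. Under it, the vector $(w\boxtimes\bar w)\xi$ is positive for all $w\in\Hom(L^2M_M,H_M)$ and $\xi\in L^2(M)_+$.
\end{lemma}

\begin{proof}
Write $H=p(\ell^2\otimes L^2M)$. Then $\hat M=p(\bB(\ell^2)\vox M)p$, and both Hilbert spaces are $p\,L^2(\bB(\ell^2)\vox M)\,p$. The map $w$ is a column with entries in $M$, and $(w\boxtimes\bar w)\xi=w\xi w^*$ is positive. These vectors span a dense subspace, so their positivity determines the unitary, as in the proof of Theorem~\ref{thm:omega}(ii).
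\end{proof}

\subsection{The spatial derivative}
Let $R\subset\bB(H)$ carry a faithful normal state $\psi$. A vector $\xi\in H$ is \emph{$\psi$-bounded} if $x\sqrt\psi\mapsto x\xi$ extends to a bounded operator $r_\xi\colon L^2R\to H$. In that case $r_\xi r_\xi^*\in R'$.

\begin{theorem}[{Connes \cite[Thms.~9 and 13]{Connes}}]\label{thm:connes}
Let $\Delta$ be a nonsingular positive self-adjoint operator on $H$ such that $\Ad\Delta^{it}=\sigma^\psi_{-t}$ on $R$. Then $\Delta$ is the spatial derivative $d\phi/d\psi$ of a normal faithful semifinite weight $\phi$ on $R'$, and $\sigma^\phi_t=\Ad\Delta^{it}$.
\end{theorem}

By the definition of the spatial derivative, the $\psi$-bounded vectors in $\Dom\Delta^{1/2}$ then form a core for $\Delta^{1/2}$, and they satisfy $\phi(r_\xi r_\xi^*)=\|\Delta^{1/2}\xi\|^2$.

\subsection{Operator-valued weights}
An operator-valued weight $\W\colon\hat M\to M$ is an additive, positively homogeneous map from $\hat M_+$ to the extended positive part of the subalgebra $M$, such that $\W(m^*ym)=m^*\W(y)m$ for $m\in M$ \cite{Haagerup-I}. It is semifinite if $\fn_\W:=\{a\mid\W(a^*a)\text{ is bounded}\}$ is ultraweakly dense in $\hat M$. The set $\fn_\W$ is a left ideal and a right $M$-module, and $\W(b^*a)\in M$ is defined for $a,b\in\fn_\W$ by polarization.

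\begin{theorem}[{Haagerup \cite[Thm.~5.1]{Haagerup-II}}]\label{thm:haagerup}
Let $\varphi$ and $\hat\varphi$ be normal faithful semifinite weights on $M$ and $\hat M\supset M$. If $\sigma^{\hat\varphi}_t$ restricts to $\sigma^\varphi_t$ on $M$, then $\hat\varphi=\varphi\circ\W$ for a unique normal faithful semifinite operator-valued weight $\W$.
\end{theorem}

\begin{lemma}\label{lem:commutant}
Let $\W\colon\hat M\to M$ be normal and faithful, and let $Y\subset M$ be a von Neumann subalgebra. Then $\W$ restricts to a normal faithful operator-valued weight $Y'\cap\hat M\to Y'\cap M$.
\end{lemma}

\begin{proof}
If $y\ge0$ commutes with $Y$, then $u^*\W(y)u=\W(y)$ for every unitary $u\in Y$. The spectral resolution of $\W(y)$ is unique, so it lies in $Y'\cap M$.
\end{proof}

The maps in the last lemma appear in the work of Enock and Nest \cite{EN}.

\begin{lemma}\label{lem:lambda}
Let $\W\colon\hat M\to M$ be normal, faithful, and semifinite. There are canonical right $M$-linear maps $\lambda_a\colon L^2M\to L^2\hat M$, linear in $a\in\fn_\W$, whose ranges span a dense subspace, such that
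\[
\lambda_b^*\lambda_a=\W(b^*a),\qquad\lambda_{xam}=x\lambda_am,\qquad(\lambda_a\xi)a^*\in L^2(\hat M)_+
\]
for $x\in\hat M$, $m\in M$, and $\xi\in L^2(M)_+$. The mirror images $\rho_a\xi:=(\lambda_a\xi^*)^*$ are left $M$-linear and satisfy
\[
\rho_b^*\rho_a\xi=\xi\,\W(a^*b),\qquad\rho_{xam}\xi=\rho_a(\xi m^*)x^*,\qquad a\,\rho_a\big(L^2(M)_+\big)\subset L^2(\hat M)_+.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a faithful normal state on $M$, let $\hat\varphi:=\varphi\circ\W$, and let $\Lambda\colon\fn_{\hat\varphi}\to L^2\hat M$ be the GNS map of $\hat\varphi$. Put $\lambda_a(m\sqrt\varphi):=\Lambda(am)$. The first two identities are immediate, and the first shows that $\lambda_a$ is bounded.

By \cite[Thm.~4.7]{Haagerup-I}, $\sigma^{\hat\varphi}$ restricts to $\sigma^\varphi$ on $M$, and composing with $\W$ preserves Connes cocycles. The second fact makes $\lambda_a$ independent of $\varphi$. By the first, for analytic $n\in M$ we have both $mn\sqrt\varphi=m\sqrt\varphi\,\sigma^\varphi_{i/2}(n)$ and $\Lambda(amn)=\Lambda(am)\sigma^\varphi_{i/2}(n)$. So $\lambda_a$ is right $M$-linear.

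For $x\in\fn_{\hat\varphi}$, let $e_t$ be the spectral projection of $\W(x^*x)$ for $[0,t]$. Then $xe_t\in\fn_\W$ and $\Lambda(xe_t)\to\Lambda(x)$. This proves density.

The vectors $m\sqrt\varphi\,m^*$ are dense in $L^2(M)_+$, and $\xi\mapsto(\lambda_a\xi)a^*$ sends such a vector to $\Lambda(x)x^*$ with $x=am$. If $x=u|x|$ is the polar decomposition, then $\Lambda(x)x^*=u\big(\Lambda(|x|)|x|\big)u^*$, which lies in $L^2(\hat M)_+$. The statements about $\rho_a$ follow by applying the modular conjugations.
\end{proof}

\section{Conformal nets and defects}\label{app:nets}

\subsection{Conformal nets}
A conformal net \cite{BDH-nets} is a continuous functor $\cB$ from oriented intervals and embeddings to von Neumann algebras and injective homomorphisms or antihomomorphisms. It satisfies five axioms.
\begin{itemize}
\item \emph{Locality.} Intervals with disjoint interiors have commuting algebras.
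\item \emph{Strong additivity.} If $I=I_1\cup I_2$, then $\cB(I)=\cB(I_1)\vee\cB(I_2)$.
\item \emph{Split property.} Disjoint intervals generate the spatial tensor product.
\item \emph{Inner covariance.} A diffeomorphism of $I$ that is the identity near $\partial I$ acts on $\cB(I)$ by an inner automorphism.
\item \emph{Vacuum sector.} If $Q\subsetneq I$ contains an endpoint $q$ of $I$, then the left and right actions of $\cB(Q)$ on $L^2\cB(I)$ extend to an action of $\cB(Q\cup_q\bar Q)$.
\end{itemize}
The net is irreducible if its algebras are factors.

The vacuum sector $H_0(S)=H_0(S,\cB)$ of a circle $S$ is the standard form of the algebra of a half-circle. It satisfies Haag duality, $\cB(I)'=\cB(I')$ \cite[Prop.~1.18]{BDH-nets}. If $S_1$, $S_2$, $S_3$ are the three circles of a theta-graph, for instance one parametrized by arc length, then there is an isomorphism of $S_3$-sectors \cite[Cor.~1.34]{BDH-nets}
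\begin{equation}\label{eq:glue}
H_0(S_1)\boxtimes_{\cB(S_1\cap S_2)}H_0(S_2)\cong H_0(S_3).
\end{equation}

\subsection{Defects}
A bicolored interval is white, or black, or genuinely bicolored; in the last case it has one color-change point with a local coordinate. A defect ${}_\cA D_\cB$ is a functor on bicolored intervals that equals $\cA$ on white intervals and $\cB$ on black ones \cite[Def.~1.7]{BDH-fusion}. It sends embeddings of genuinely bicolored intervals to injections (isotony), and it satisfies locality and strong additivity. It also satisfies the vacuum sector axiom for $I$ genuinely bicolored and $Q$ white or black. By functoriality, it is enough to check that axiom for the upper half $S^1_\top$ of the standard bicolored circle. The vacuum sector $H_0(D):=L^2D(S^1_\top)$ carries compatible actions of the algebras of all bicolored subintervals of that circle.

The fusion $D\circledast_\cB E$ is defined in \cite[\S1.E]{BDH-fusion}. It equals $\cA$ on white intervals and $\cC$ on black ones. In the notation of Section~\ref{sec:bridge}, its value on $S^1_\top$ is the algebra generated on $H_0(D)\boxtimes_{\cB(I)}H_0(E)$ by $D(S_{b,\top}\cap S_l)$ and $E(S_{b,\top}\cap S_r)$, and similarly for other genuinely bicolored subintervals. For every $\cB$, this is a functor that satisfies isotony, locality, and strong additivity. This is shown in the first part of the proof of \cite[Thm.~1.44]{BDH-fusion}, which makes no use of the index.

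\end{document}
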